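\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\morth}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Additive preservers of mutual orthogonality]
{Additive preservers of mutual Birkhoff--James orthogonality on normed spaces}
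\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth real or complex normed space that is not isomorphic
to an inner product space. We prove that every additive map on $X$ that
preserves mutual Birkhoff--James orthogonality in one direction is a
multiple of a real-linear isometry. The conclusion fails for some smooth
renormings of Hilbert space, and it fails for $\ell_1$. It holds for every
infinite-dimensional $C^*$-algebra, under either the operator norm or the
numerical radius. On an arbitrary real normed space of dimension at least
three, every nonzero additive preserver is a linear embedding with
distortion at most $16$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

Let $X$ be a normed space over $\F\in\{\R,\C\}$. Birkhoff--James
orthogonality on $X$ is the relation
\[
 x\perp y\quad\Longleftrightarrow\quad
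 \|x+\lambda y\|\ge\|x\|\quad\text{for all }\lambda\in\F.
\]
The basic rigidity theorem for this relation, due to Koldobsky~\cite{K1993}
and Blanco and Turn\v{s}ek~\cite{BT2006}, says that its linear preservers
are multiples of isometries. W\'ojcik~\cite{W2019} replaced linearity by
additivity for real spaces. See the introduction of~\cite{KS2026} for
earlier work of Oman and for complex versions by Li, Liu, and Peralta.

The relation $\perp$ is rarely symmetric. We write $x\morth y$, and call
$x,y$ mutually orthogonal, if $x\perp y$ and $y\perp x$. For unit vectors,
this means that $x,y$ form an Auerbach basis of their span.
Aramba\v{s}i\'c, Guterman, Kuzma, Raji\'c, and Zhilina~\cite{AGKRZsym}
studied the graph of $\morth$ in general normed spaces, and Sun, Hou, and
Qi~\cite{SHQ2026} studied it for the numerical radius. Preserver theorems
have been obtained for the strong variants of $\morth$ on particular
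operator algebras: on $\mathcal B(H)$ in~\cite{AGKRZstrong}, on
finite-dimensional $C^*$-algebras by Kuzma and
Stefanovi\'c~\cite{KS2026}, and for the numerical radius on $\mathcal B(H)$
by Tian and Xu~\cite{TX2026}. Those proofs depend on the multiplication
and on finite-rank operators. They leave aside the underlying geometric
question: do the mutually orthogonal pairs of a normed space determine
its norm?

Call $X$ \emph{rigid} if every additive map $\Phi$ from $X$ into a normed
space over $\F$ satisfying
\begin{equation}\label{eq:preservation}
 x\morth y\quad\Longrightarrow\quad\Phi(x)\morth\Phi(y)\qquad(x,y\in X)
\end{equation}
is real linear and satisfies $\|\Phi(x)\|=c\|x\|$ for some constant
$c\ge0$. No continuity, injectivity, or surjectivity is assumed, and
the target is arbitrary. A nonzero vector is smooth if it has a unique
norming functional, and $X$ is smooth if all its nonzero vectors are.
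Our main result is the following.

\begin{theorem}\label{thm:smooth}
There is an absolute constant $C$ such that every smooth real or complex
normed space that is not $C$-isomorphic to an inner product space is rigid.
\end{theorem}

The exception is necessary. Every Hilbert space of dimension at least two
carries two nonproportional smooth equivalent norms with exactly the same
mutually orthogonal pairs (Example~\ref{ex:hilbert}). Thus \emph{a Banach
space of dimension at least two is isomorphic to a Hilbert space if and
only if it has an equivalent smooth norm that is not rigid}.

Without smoothness there is a second obstruction, which occurs in $\ell_1$
(Example~\ref{ex:edge}). Say that $X$ has an \emph{edge} if some nonzero
closed subspace of codimension at most six has a nonempty relatively open
subset containing no smooth point of $X$. Smooth spaces have no edges,
so part~(ii) below contains Theorem~\ref{thm:smooth}.

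\begin{theorem}\label{thm:general}
Let $X$ be a normed space over $\F$ with $\dim X\ge3$, and let $\Phi$ be
an additive map on $X$ satisfying~\eqref{eq:preservation}.
\begin{enumerate}
\item[(i)] The map $\Phi$ is real linear. If $\F=\R$, there is $c\ge0$ with
\[
 c\|x\|\le\|\Phi(x)\|\le16c\|x\|\qquad(x\in X).
\]
\item[(ii)] If $\Phi$ is not a multiple of an isometry, then $X$ has an edge
or $X$ is $C$-isomorphic to an inner product space. Here $C\ge4$ is an
absolute constant.
\end{enumerate}
\end{theorem}

Operator algebras often have edges, but they are rigid nevertheless.
The numerical radius of an element $a$ of a $C^*$-algebra is
$w(a)=\sup|\varphi(a)|$, where $\varphi$ runs over the states.

\begin{theorem}\label{thm:cstar}
Let $\mathcal A$ be a $C^*$-algebra containing five nonzero positive
elements with pairwise products zero. Then $(\mathcal A,\|\cdot\|)$,
$(\mathcal A,w)$, and the real space of self-adjoint elements of
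$\mathcal A$ are rigid.
\end{theorem}

This applies to every infinite-dimensional $C^*$-algebra and to
$M_n(\C)$ for $n\ge5$. It concerns the relation $\morth$ itself, and does
not contain the theorems on strong orthogonality cited above.

We prove Theorem~\ref{thm:general}(i) in Section~\ref{sec:linearity}, using
continua of mutually orthogonal pairs. In Section~\ref{sec:codim} we show
that if $\|\Phi(\cdot)\|$ is not proportional to the norm, then many vectors
$x$ admit a subspace $L_x$ of codimension two with $L_x\perp x$. This is
already enough for Theorem~\ref{thm:cstar} (Section~\ref{sec:cstar}).

The main work is in Section~\ref{sec:main}. If the $L_x$ were hyperplanes,
we would be in the setting of the Blaschke--Kakutani characterization of
ellipsoids; see~\cite{IMN2025} for its local form. In codimension two, we
differentiate the map $x\mapsto L_x$, which has locally bounded variation.
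If its derivative has a singular part, Alberti's rank-one theorem produces a
Euclidean subspace of bounded codimension. Otherwise, we obtain a subspace of
bounded codimension on which orthogonality follows from four bilinear equations.
In both cases the type and cotype are bounded, and Kwapie\'n's theorem applies.

\section{Support functionals and Euclidean subspaces}\label{sec:preliminaries}

We write $p(x)=\|x\|$. Spans and dimensions are over $\F$ unless stated
otherwise, and a plane is a two-dimensional subspace. For sets,
$K\perp L$ means that $y\perp x$ for all $y\in K$ and $x\in L$. The
relation $\perp$ is closed, and homogeneous in each variable. For a
subspace $\Psi$ of a dual space $V^*$, let $\Psi^\circ\subseteq V$ be its
annihilator.

For an $\F$-seminorm $q$, let $S_q(x)$ be the set of $\F$-linear
functionals $g$ with $|g|\le q$ and $g(x)=q(x)$. By the Hahn--Banach
theorem,
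\begin{equation}\label{eq:james}
 q(x+\lambda y)\ge q(x)\ \text{ for all }\lambda\in\F
 \quad\Longleftrightarrow\quad g(y)=0\ \text{ for some }g\in S_q(x).
\end{equation}
Taking real parts identifies $S_q(x)$ with the subdifferential of $q$.
In real dimension $N<\infty$, we use the following standard properties of
subdifferentials; see~\cite{AA1999}.
\begin{itemize}
\item The map $S_q$ is bounded and has closed graph. It is single valued
on a dense $G_\delta$ set of full measure, and is continuous on that set.
\item This single-valued map has locally bounded variation, and it is
differentiable, relative to its domain, almost everywhere.
\item Outside an $\mathcal H^{N-1}$-null set, $S_q(x)$ is a point or a real segment.
\end{itemize}
If $R$ is a vector-valued map of locally bounded variation, its derivative
measure $\nabla R$ vanishes on $\mathcal H^{N-1}$-null sets~\cite{AFP2000}.
Alberti's theorem~\cite{A1993} states that $d\nabla R/d|\nabla R|$ has rank
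one almost everywhere with respect to the singular part of $|\nabla R|$.

The first lemma is a case of the Krein--Krasnosel'ski\u{\i}--Milman theorem.

\begin{lemma}[{\cite[Lemma~IV.2.3]{Kato}}]\label{lem:kkm}
For every $x\in X$, each plane in $X$ contains a nonzero $y$ with $y\perp x$.
\end{lemma}

\begin{lemma}\label{lem:kakutani}
Let $E$ be a subspace of a finite-dimensional normed space $V$, with
$\dim E\ge3$. Suppose that, for a dense set of $v\in V$, some hyperplane
$K$ of $E$ satisfies $K\perp v$. Then $E$ is Euclidean.
\end{lemma}
\begin{proof}
By compactness, such a hyperplane exists for every $v$. Hence each line in
$E$ is the kernel of a norm-one projection of $E$. The same is then true in
every three-dimensional subspace $Z\subseteq E$. Taking adjoints, every
plane in $Z^*$ is the range of a norm-one projection. By the theorems of
Kakutani~\cite{K1939} and Bohnenblust~\cite{B1942}, this means that $Z^*$
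is Euclidean. Thus the parallelogram law holds in $E$.
\end{proof}

Call a finite-dimensional normed space $E$ \emph{bilinear} if there is a
real-bilinear map $\beta:E\times E\to\R^4$ such that
\begin{equation}\label{eq:bilinear}
 \beta(y,v)=0\quad\Longrightarrow\quad\|y+v\|\ge\|y\|.
\end{equation}
We assume neither symmetry nor any bound on $\beta$. Euclidean spaces are
bilinear. The next lemma is a converse up to isomorphism. The last part of
its proof is in the spirit of the known links between separating
polynomials, type, and cotype; compare~\cite{D1989}.

\begin{lemma}\label{lem:bilinear}
There is an absolute constant $C$ such that every finite-dimensional normed
space $V$ with a bilinear subspace $E$ of codimension at most $12$ is
$C$-isomorphic to a Euclidean space.
\end{lemma}
\begin{proof}
Regard $E$ as a real space and put $Q(y)=\beta(y,y)$. If a $C^1$ curve
$\gamma$ satisfies $\beta(\gamma,\gamma')=0$, then~\eqref{eq:bilinear} gives
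$\|\gamma(s+h)\|\ge\|\gamma(s)\|-o(|h|)$ for both signs of $h$. The Lipschitz
function $\|\gamma(s)\|$ is therefore constant.

Given $y_1,\dots,y_k$, where $k\ge0$, put
\[
 E_k=\{y\in E:\beta(y,y_i)=\beta(y_i,y)=0\text{ for }i\le k\},\qquad
 G_k=\Span_\R\{Q(y_i):i\le k\}.
\]
If $Q(E_k)\not\subseteq G_k$, choose a unit vector $y_{k+1}\in E_k$
maximizing $\dist(Q(y),G_k)$. This stops at some $k=r\le4$. On $E_r$ we
have $Q(y)=\sum_{i\le r}c_i(y)Q(y_i)$, with quadratic forms $c_i$.
For a unit vector $y\in E_r$, reduction modulo $G_{i-1}$ and the maximality
of $y_i$ give $|c_i(y)|\le1+\sum_{j>i}|c_j(y)|$. Hence $|c_i(y)|\le8$.

Now let $y\in E_r$, let $t>0$ exceed every $|c_i(y)|$, and put
\[
 \gamma(s)=sy+\sum_{i\le r}\bigl(t-s^2c_i(y)\bigr)^{1/2}y_i
 \qquad(0\le s\le1).
\]
Then $\beta(\gamma,\gamma')=sQ(y)-s\sum_i c_i(y)Q(y_i)=0$ and
$\beta(y,\gamma(1)-y)=0$. Thus
$\|y\|\le\|\gamma(1)\|=\|\gamma(0)\|\le4\sqrt t$. Consequently,
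\begin{equation}\label{eq:separating}
 \tfrac1{16}\|y\|^2\le\max_i|c_i(y)|\le8\|y\|^2\qquad(y\in E_r).
\end{equation}

Take $x_1,\dots,x_n\in E_r$ and independent uniform signs
$\varepsilon_k$. Put $\xi=\sum\varepsilon_kx_k$ and $\sigma=\sum\|x_k\|^2$.
The symmetric bilinear form $b_i$ of $c_i$ has norm at most $16$, so
\[
 \E|c_i(\xi)|\le\sum_k|c_i(x_k)|
 +\Bigl(2\sum_{k\ne l}b_i(x_k,x_l)^2\Bigr)^{1/2}\le32\sigma.
\]
By~\eqref{eq:separating}, $\E\|\xi\|^2\le2^{11}\sigma$. For the opposite
estimate, partition the indices into at most eight sets $I$, on each of
which a fixed form $c\in\{\pm c_i\}$ satisfies $c(x_k)\ge\|x_k\|^2/16$.
With $\xi_I=\sum_{k\in I}\varepsilon_kx_k$, we obtain
\[
 \sum_{k\in I}\|x_k\|^2\le16\,\E c(\xi_I)\le2^7\,\E\|\xi_I\|^2
 \le2^7\,\E\|\xi\|^2.
\]
So the type $2$ and cotype $2$ constants of $E_r$ are bounded by absolute
constants. The real codimension of $E_r$ in $V$ is at most $56$, so $E_r$
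is the range of a real projection of absolutely bounded norm. Hence the two
constants of $V$ are also absolutely bounded. Kwapie\'n's
theorem~\cite{Kw1972}, valid over both fields, bounds the distance from $V$
to a Euclidean space in terms of these constants alone.
\end{proof}

\section{Automatic linearity and distortion}\label{sec:linearity}

Throughout this section, $\dim X\ge3$, the additive map $\Phi$
satisfies~\eqref{eq:preservation}, and $q(x)=\|\Phi(x)\|$. The only
consequence of~\eqref{eq:preservation} used in this paper is
\begin{equation}\label{eq:compatible}
 x\morth y\quad\Longrightarrow\quad q(x)\le q(x+y).
\end{equation}
Let $X_0$ be the real subspace of vectors $x$ such that
$\Phi(tx)=t\Phi(x)$ for all real $t$. By additivity, $x\in X_0$ as soon as
$q(tx)$ is bounded for $t$ near zero.

A continuum is a nonempty compact connected set. If a continuum affinely
spans $\R^d$, then the sum of $d$ copies of it has nonempty
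interior~\cite{BJJ2019}. Hence, for a continuum $K$ in a finite-dimensional
subspace of $X$,
\begin{equation}\label{eq:continuum}
 \sup_Kq<\infty\quad\Longrightarrow\quad K-K\subseteq X_0.
\end{equation}
For the one-sided relation, orthogonal decompositions and sums of curves
were used to obtain continuity in~\cite{W2019,AGKRZnorm}. Here the
decompositions must be mutually orthogonal.

\begin{lemma}\label{lem:symmetric}
Let $V$ be a three-dimensional real normed space, and let $0\ne z\in V$.
There is a continuum $K=-K\subseteq V\setminus\{0\}$ such that
$z+u\morth z-u$ for all $u\in K$.
\end{lemma}
\begin{proof}
If $z+u\morth z-u$, then $p(z\pm u)\le2\min\{p(z),p(u)\}$, and so
\begin{equation}\label{eq:factor-two}
 \tfrac12p(z)\le p(u)\le2p(z).
\end{equation}
By approximating the norm and taking a Hausdorff limit of continua, we may
assume that $V$ is smooth. Let $J$ be the derivative of $p^2/2$, and put
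\[
 a(u)=J(z+u)(z-u)=2J(z+u)(z)-\|z+u\|^2.
\]
The set $Z=\{u:a(u)=a(-u)=0\}$ is compact and symmetric, and consists of
the $u$ with $z+u\morth z-u$. The set $G=\{u:a(u)+a(-u)>0\}$ is a bounded
symmetric open neighborhood of zero.

Suppose that no component of $Z$ is symmetric. Then $Z$ is covered by
finitely many relatively clopen sets $W$ with $W\cap(-W)=\varnothing$.
Hence there is a continuous odd function $s:Z\to\{-1,1\}$. Extend it to a
continuous odd real function on $V$. By the Borsuk--Ulam theorem,
$u\mapsto(s(u),a(u)-a(-u))$ vanishes somewhere on $\partial G$. That point
belongs to $Z$, where $s$ has no zero. This contradiction proves the lemma.
\end{proof}

The next lemma uses the volume argument of Plichko~\cite{P1995}.

\begin{lemma}\label{lem:avoid}
Every nonzero vector $z$ of a normed plane over $\F$ is the sum of two
nonzero mutually orthogonal vectors of that plane.
\end{lemma}
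\begin{proof}
It suffices to find unit vectors $x\morth y$, neither parallel to $z$. Put
$h(y)=\max_{\|x\|\le1}|\det(x,y)|$. For unit vectors, $x\perp y$ is
equivalent to $|\det(x,y)|=h(y)$. In that case $h(y)\le h(x)$, with
equality exactly when $y\perp x$.

If $h$ is constant on the unit sphere, then $\perp$ is symmetric. Take a unit
vector $x\notin\F z$ with $x\not\perp z$, and then a unit vector $y$ with
$x\perp y$. Otherwise, take one pair $x\perp y$ with $h(y)$ maximal and
another with $h(x)$ minimal. Both pairs are mutually orthogonal. The function
$h$ is constant on each pair, with different values, so one pair avoids $\F z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(i)}]
\emph{Real scalars.} Let $z\ne0$, and choose $K$ as in
Lemma~\ref{lem:symmetric}. By~\eqref{eq:compatible},
inequality~\eqref{eq:factor-two} also holds with $q$ in place of $p$. Hence
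$q$ is bounded on $K$, and $K\subseteq X_0$ by~\eqref{eq:continuum}. For
$u\in K$ and $t\in\R$ we likewise have $q(tz)\le2q(tu)$. Thus $z\in X_0$,
and $\Phi$ is linear.

Given nonzero $z_1,z_2$, take the corresponding continua $K_1,K_2$ in one
three-dimensional subspace. Their radial projections to the sphere
intersect. Otherwise they would have disjoint symmetric connected open
neighborhoods, giving two disjoint noncontractible loops in the real
projective plane, which is impossible. So there are parallel vectors
$u_i\in K_i$, and
\[
 \frac{q(z_1)}{p(z_1)}\le4\frac{q(u_1)}{p(u_1)}
 =4\frac{q(u_2)}{p(u_2)}\le16\frac{q(z_2)}{p(z_2)}.
\]

\smallskip
\noindent\emph{Complex scalars.} Put $X_1=X_0\cap iX_0$. It suffices to show
that $X_1\ne\{0\}$. Indeed, let $0\ne z\in X_1$. In any plane containing
$z$, write $z=x+y$ as in Lemma~\ref{lem:avoid}. Then $q(\lambda x)$ and
$q(\lambda y)$ are at most $q(\lambda z)$ for all $\lambda\in\C$, so the
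plane lies in $X_1$.

Put $\Theta(z)=\{x:x\morth z-x\}$. By~\eqref{eq:compatible}, $q$ is bounded
on $\Theta(z)$ and on $i\Theta(z)=\Theta(iz)$. In view
of~\eqref{eq:continuum}, we need only find, in some $\Theta(z)$, a continuum
with more than one point and with finite-dimensional span. Fix a plane $P_0$.

Suppose first that every line in $P_0$ is mutually orthogonal to some line
in $P_0$. If $x,v$ is a basis of $P_0$, the sets
$\{\lambda:x\perp v+\lambda x\}$ and $\{\lambda:v+\lambda x\perp x\}$ are
convex: the first by~\eqref{eq:james}, and the second as the set of
minimizers of a convex function. Thus the compact set of ordered mutually
orthogonal pairs of lines in $P_0$ projects onto the complex projective line
with connected fibers. It is therefore connected. Fix $0\ne z\in P_0$ and
decompose $z$ along each pair. The first summands form a continuum in
$\Theta(z)$ containing $0$ and $z$.

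Otherwise, choose $0\ne z\in P_0$ that is not mutually orthogonal to any
nonzero vector of $P_0$. Inside a three-dimensional subspace, take a path
of planes $P_t\ni z$, $0\le t\le1$, with $P_1\ne P_0$. If the norm on this
subspace is smooth, let $\tau_t$ send a line $\ell\subseteq P_t$ to the
unique line $\ell'\subseteq P_t$ with $\ell\perp\ell'$. This is a continuous
family of self-maps of a two-sphere without fixed points. So $\tau_t$ has
degree $-1$, and $\tau_t^2$ has Lefschetz number $2$. By the continuation
principle for a homotopy with nonzero fixed point index~\cite{Br1960}, the
set $\{(t,\ell):\tau_t^2\ell=\ell\}$ contains a continuum meeting both
$t=0$ and $t=1$. We obtain a continuum of triples $(t,\ell,\ell')$, with
$\ell\morth\ell'$ in $P_t$, that meets both ends. Approximation and a
Hausdorff limit give the same conclusion for any norm. Decomposing $z$ along
these pairs yields a continuum in $\Theta(z)$ meeting the disjoint sets
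$P_0\setminus\C z$ and $P_1$.
\end{proof}

\section{Orthogonal subspaces of codimension two}\label{sec:codim}

Assume throughout this section that $\dim X\ge3$ and that $X$ is not rigid.

\begin{lemma}\label{lem:seminorm}
There is an $\F$-seminorm $q$ on $X$ that satisfies~\eqref{eq:compatible}
and is not a multiple of $p$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:general}(i) gives a real seminorm $q$ with these
properties. If $\F=\C$, put
$q_k(x)=\frac1{2\pi}\int_0^{2\pi}q(e^{i\theta}x)e^{-ik\theta}\,d\theta$.
Then $q_0$ and
\[
 q_0(x)+|q_k(x)|=\max_{\alpha\in\R}\frac1{2\pi}\int_0^{2\pi}
 q(e^{i\theta}x)\bigl(1+\cos(k\theta-\alpha)\bigr)\,d\theta
\]
are complex seminorms satisfying~\eqref{eq:compatible}. Suppose that all of
them are multiples of $p$, so that $|q_k|=c_kp$. If $c_k\ne0$, then $q_k$
maps the unit sphere of a complex plane continuously into
$\C\setminus\{0\}$, and sends the loop $e^{i\theta}x$ to a loop with
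winding number $k$. That sphere is simply connected, so $k=0$. Hence
$q=q_0=c_0p$, a contradiction.
\end{proof}

Fix such a seminorm $q$ and a plane $P$ on which it is not a multiple of
$p$. Let $V\supseteq P$ be finite dimensional. Call $x\in V$
\emph{exceptional in $V$} if $p|_V$ and $q|_V$ have unique support
functionals $f_x$ and $g_x$ at $x$, and these are linearly independent. Put
\[
 D_x=\Span\{f_x,g_x\}\subseteq V^*,\qquad L_x=D_x^\circ.
\]
Exceptional points exist. Otherwise $g_x=(q(x)/p(x))f_x$ almost everywhere,
so the locally Lipschitz function $q/p$ would have zero derivative almost
everywhere and be constant on $V\setminus\{0\}$.

Choose $e_1,e_2\in V$ dual to $f_x,g_x$ at one exceptional point. Let
$\Omega$ be the set of nonzero $x\in V$ such that
\[
 f(e_1)g(e_2)\ne f(e_2)g(e_1)
 \qquad\text{for all }f\in S_{p|_V}(x),\ g\in S_{q|_V}(x).
\]
This set is nonempty and open. Its exceptional points form a dense
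$G_\delta$ subset $\Omega'$ of full measure. Both sets are invariant under
nonzero scalars, and $D_{\lambda x}=D_x$.

\begin{proposition}\label{prop:codim}
If $x$ is exceptional in $V$, there is a subspace $L$ of codimension two in
$X$ such that $L_x\subseteq L$ and $L\perp x$.
\end{proposition}
\begin{proof}
We first prove $L_x\perp x$. Let $0\ne y\in L_x$, and choose $v\in V$ with
$f_x(v)=0\ne g_x(v)$. Lemma~\ref{lem:kkm} gives a nonzero
$y'\in\Span\{y,v\}$ with $y'\perp x$. Since $f_x(y')=0$, we have
$x\morth\lambda y'$ for all $\lambda$. Now~\eqref{eq:compatible}
and~\eqref{eq:james} give $g_x(y')=0$. Hence $y'\in\F y$, and $y\perp x$.

Consider the directed set of pairs $\alpha=(W,\varepsilon)$, where
$W\supseteq V$ is a finite-dimensional subspace of $X$ and $\varepsilon>0$.
Choose $x_\alpha\in W$ with $(p+q)(x_\alpha-x)<\varepsilon$ at which $p|_W$
and $q|_W$ have unique support functionals $f_\alpha,g_\alpha$. Along an
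ultrafilter refining the order filter, these converge pointwise on $X$ to
$f\in S_p(x)$ and $g\in S_q(x)$. By uniqueness, $f|_V=f_x$ and $g|_V=g_x$.
In particular, $x_\alpha$ is eventually exceptional in $W$.

Put $L=\ker f\cap\ker g$, and choose $v_1,v_2\in V$ dual to $f,g$. For
$y\in L$, solving two linear equations gives
$y_\alpha\in y+\Span\{v_1,v_2\}$ with
$f_\alpha(y_\alpha)=g_\alpha(y_\alpha)=0$ and $y_\alpha\to y$. The first
paragraph, applied in $W$, gives $y_\alpha\perp x_\alpha$. Hence $y\perp x$.
\end{proof}

\section{Spaces without edges}\label{sec:main}

We retain the notation of Section~\ref{sec:codim}, and assume that $X$ has
no edge and $\dim V\ge15$. Then
\begin{equation}\label{eq:three}
 (D_{x_1}+D_{x_2}+D_{x_3})^\circ\perp\Span\{x_1,x_2,x_3\}
 \qquad(x_1,x_2,x_3\in\Omega').
\end{equation}
Indeed, let $K$ be the closure of the intersection of the three subspaces
given by Proposition~\ref{prop:codim}. It has codimension at most six in $X$,
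contains the left side of~\eqref{eq:three}, and satisfies $K\perp x_i$ for
each $i$. By~\eqref{eq:james}, every smooth point of $X$ in $K$ is orthogonal
to the whole span, and these points are dense in $K$.

\begin{proposition}\label{prop:main}
The space $V$ has a bilinear subspace of codimension at most $12$.
\end{proposition}
\begin{proof}
Suppose not. Then Lemma~\ref{lem:kakutani}, applied to $E=\Psi^\circ$, shows
that the following statement is false for every $\Psi\subseteq V^*$ with
$\dim\Psi\le12$:
\begin{equation}\label{eq:forbidden}
 \begin{gathered}
 \text{for a dense set of $v\in V$ there is a subspace $T\subseteq V^*$}\\
 \text{with $T^\circ\perp v$ and $\dim(T\cap\Psi)\ge\dim T-1$.}
 \end{gathered}
\end{equation}

For $x\in\Omega'$, let $R(x):\F^2\to V^*$ be the linear map with range $D_x$
such that $(R(x)c)(e_j)=c_j$ for $j=1,2$. It is a smooth function of
$(f_x,g_x)$, and the determinant occurring in it is locally bounded away
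from zero on $\Omega$. Hence $R$ is locally bounded and has locally bounded
variation on $\Omega$, and it is continuous on $\Omega'$. It is
differentiable relative to $\Omega'$ at the points of a set
$\Omega''\subseteq\Omega'$ of full measure. Every functional
$(R(x')-R(x))c$ vanishes at $e_1$ and $e_2$, whereas no nonzero member of
$D_x$ does. Fix an auxiliary real Euclidean norm $|\cdot|$ on
$\Hom(\F^2,V^*)$.

\smallskip
\noindent\textbf{Step 1: transversality.}
If $\Lambda\subseteq V^*$ has dimension at most six, then the points
$x\in\Omega'$ with $D_x\cap\Lambda=\{0\}$ are dense in $\Omega$. Otherwise,
take a ball $B\subseteq\Omega$ without such points, and fix
$x_0\in B\cap\Omega'$. By~\eqref{eq:three}, statement~\eqref{eq:forbidden}
then holds for $\Psi=\Lambda+D_{x_0}$: take $T=D_x+D_{x_0}$ when $v$ is a
multiple of $x-x_0$ with $x\in B\cap\Omega'$.

By continuity, there is therefore a dense open set $O\subseteq\Omega^2$ such
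that $D_x\cap D_{x'}=\{0\}$ whenever $x,x'\in\Omega'$ and $(x,x')\in O$.
For a fixed open ball $B\subseteq\Omega$, the vectors $v$ such that
$(x,x+tv)\in O\cap B^2$ for some $x$ and some real $t\ne0$ form a dense open
set. Intersect these sets over a countable base of balls, and call the
resulting vectors \emph{generic}. For generic $v$ and every ball
$B\subseteq\Omega$, the set
\begin{equation}\label{eq:generic}
 \{(x,t)\in V\times\R:\ x,\,x+tv\in B\cap\Omega',\ D_x\cap D_{x+tv}=\{0\}\}
\end{equation}
has positive measure.

\smallskip
\noindent\textbf{Step 2: absolute continuity.}
Suppose that $\nabla R$ has a nonzero singular part. By the facts recalled in
Section~\ref{sec:preliminaries}, there is $x_0\in\Omega$ with the following
properties. Each of $S_{p|_V}(x_0)$ and $S_{q|_V}(x_0)$ lies in a real
segment, and $x_0$ is a Lebesgue point, with respect to $|\nabla R|$, of
$d\nabla R/d|\nabla R|$, with value
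\[
 v\longmapsto\nu(v)A.
\]
Here $\nu$ is a nonzero real functional and $A\in\Hom(\F^2,V^*)$ has
$|A|=1$. Choose $c$ with $Ac\ne0$. Let $\Psi$ be spanned by $Ac$ and the two
sets of support functionals at $x_0$. Then $\dim\Psi\le5$.

Fix $v$ with $\nu(v)\ne0$, and let $\pi$ be the orthogonal projection with
kernel $\R A$. Suppose that for some $\delta>0$,
\begin{equation}\label{eq:cone}
 |\pi(R(x+tv)-R(x))|\ge\delta|R(x+tv)-R(x)|
\end{equation}
for all $x,x+tv\in\Omega'$ near $x_0$. Compute variations on lines parallel to
$v$ and integrate, using the slicing formula~\cite[Section~3.11]{AFP2000}. This gives
$|\partial_v(\pi R)|(B)\ge\delta|\partial_vR|(B)$ for all small balls $B$
centered at $x_0$. Dividing by $|\nabla R|(B)$ and shrinking $B$ yields
$0\ge\delta|\nu(v)|$, which is false.

Thus~\eqref{eq:cone} fails for every $\delta$ and every neighborhood of
$x_0$. So there are $x_j,x_j'\in\Omega'$ tending to $x_0$, with
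$0\ne x_j'-x_j\in\R v$, such that
\[
 \frac{R(x_j')-R(x_j)}{|R(x_j')-R(x_j)|}\longrightarrow\pm A.
\]
Choose four-dimensional subspaces $T_j\supseteq D_{x_j}+D_{x_j'}$. After
passing to a subsequence, $T_j\to T$ and $R(x_j)\to R_0$.
By~\eqref{eq:three}, $T^\circ\perp v$. The space $T\cap\Psi$ contains $Ac$
and the two-dimensional range of $R_0$. Since $Ac$ vanishes at $e_1,e_2$, it
is not in that range. This gives~\eqref{eq:forbidden}, a contradiction.
Hence $R\in W^{1,1}_{\mathrm{loc}}(\Omega)$.

\smallskip
\noindent\textbf{Step 3: stationary functionals.}
Fix $x\in\Omega''$. For $a=R(x)c\in D_x$, put
\[
 a[x']=R(x')c\in D_{x'},\qquad M_av=(R'(x)v)c.
\]
The map $M_a:V\to V^*$ is real linear and depends $\F$-linearly on $a$. Call
$a$ \emph{stationary at $x$} if $M_a=0$. We claim that
\begin{equation}\label{eq:stationary}
 \begin{gathered}
 \text{if $x_1,x_2\in\Omega'$ and $x\in\Span\{x_1,x_2\}$, then}\\
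 \text{$D_x\cap(D_{x_1}+D_{x_2})$ contains a nonzero stationary functional.}
 \end{gathered}
\end{equation}
Given $v\in V$, we can choose $z_j=x+t_jv_j\in\Omega'$ with $t_j\downarrow0$
and $v_j\to v$. Then
\begin{equation}\label{eq:quotient}
 (a[z_j]-a)/t_j\longrightarrow M_av\qquad(a\in D_x).
\end{equation}

First, if $M_a\ne0$, then no $\Psi\supseteq D_x$ of dimension at most $12$
contains the range of $M_a$. Indeed, take $v$ with $M_av\ne0$, and let $T$ be
a limit of four-dimensional subspaces containing $D_x+D_{z_j}$. Then
$T^\circ\perp v$, and $T$ contains $D_x$ and $M_av$. Since $M_av\notin D_x$,
such a $\Psi$ would satisfy~\eqref{eq:forbidden}.

Now suppose that~\eqref{eq:stationary} fails, and put
\[
 \Lambda=D_{x_1}+D_{x_2},\qquad \Psi=\Lambda+D_x,\qquad U=\Lambda\cap D_x.
\]
Since $\dim\Psi\le6$, the preceding paragraph shows that $M_a^{-1}(\Psi)$ has
real codimension at least seven for every nonzero $a\in U$. The projective
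space of $U$ has real dimension at most two. So the semialgebraic set
\[
 Z=\bigcup_{0\ne a\in U}M_a^{-1}(\Psi)
\]
is empty or has real codimension at least five in $V$.

Let $v\notin Z$. Choose a basis of $U$ and extend it to a basis of $D_x$. The
space $\Lambda+D_{z_j}$ is spanned by $\Lambda$, the quotients
in~\eqref{eq:quotient} for basis vectors $a$ in $U$, and the functionals
$a[z_j]$ for the remaining basis vectors. Because $v\notin Z$, the limits of
these two functionals are independent modulo $\Lambda$. Therefore
\[
 \Lambda+D_{z_j}\longrightarrow\Psi+\{M_av:a\in U\}.
\]
Also $v_j\in\Span\{x_1,x_2,z_j\}$. Passing to the limit in~\eqref{eq:three} gives
\begin{equation}\label{eq:beta}
 y\in\Psi^\circ\ \text{ and }\ (M_av)(y)=0\text{ for all }a\in U
 \quad\Longrightarrow\quad y\perp v.
\end{equation}
For fixed $y$, the equations on $v$ in~\eqref{eq:beta} define a real subspace
of codimension at most four. The complement of $Z$ is dense in that subspace.
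So~\eqref{eq:beta} holds for every $v\in V$. This makes $\Psi^\circ$ a
bilinear subspace of codimension at most six, a contradiction.
We have proved~\eqref{eq:stationary}.

\smallskip
\noindent\textbf{Step 4: collinear triples.}
We next show that, for $x_0,x_1,x_2\in\Omega'$,
\begin{equation}\label{eq:linear}
 x_0\in\Span\{x_1,x_2\},\quad D_{x_1}\cap D_{x_2}=\{0\}
 \quad\Longrightarrow\quad D_{x_0}\subseteq D_{x_1}+D_{x_2}.
\end{equation}
Suppose not. After rescaling, $x_0=x_1+x_2$. Choose a generic $v\in\Omega'$
close to $x_1$ and a small ball $B\subseteq\Omega$ about $x_0$ with
$B-v\subseteq\Omega$. For $x\in B$ with $x-v\in\Omega'$, put
$\Lambda_x=D_v+D_{x-v}$. By continuity, we can arrange that the distance from
$R(x')$ to $\Hom(\F^2,\Lambda_x)$ is bounded away from zero for all such $x$
and all $x'\in B\cap\Omega'$.

By Step~2 and Fubini's theorem, almost every $x\in B$ has the following
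properties. Both $x$ and $x-v$ belong to $\Omega'$. On the interval
$I=\{t\in\R:x+tv\in B\}$, we have $x+tv\in\Omega''$ for almost every $t$, and
$R(x+tv)$ agrees almost everywhere with a locally absolutely continuous
function $\rho(t)$. By continuity, they agree whenever $x+tv\in\Omega'$.

Fix such an $x$, and let $\pi:V^*\to V^*/\Lambda_x$ be the quotient map.
Since $x+tv\in\Span\{v,x-v\}$, statement~\eqref{eq:stationary} shows that
$\pi\rho(t)$ has a nontrivial kernel for almost every $t$, and hence for
every $t$. By the choice of $B$, it is never zero. Its kernel is thus a line,
locally spanned by an absolutely continuous vector $c(t)$. Again
by~\eqref{eq:stationary}, $\rho'(t)c(t)=0$ almost everywhere.
Differentiating $\pi\rho(t)c(t)=0$ now gives $c'(t)\in\F c(t)$ almost
everywhere. So the kernel is a fixed line $\F c$, and $\rho(t)c$ is constant.
This nonzero functional belongs to $D_x\cap D_{x+tv}$ whenever
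$x+tv\in B\cap\Omega'$. The set~\eqref{eq:generic} is then null, a contradiction.

\smallskip
\noindent\textbf{Step 5: the final contradiction.}
By Step~1 and Baire's theorem, there are $u_1,u_2\in\Omega'$ such that $u_1$
is generic, $u_3=u_1+u_2\in\Omega'$, and $D_{u_i}\cap D_{u_j}=\{0\}$ for
$i\ne j$. Put $\Lambda=\sum_iD_{u_i}$, and choose $x_0\in\Omega'$ with
$D_{x_0}\cap\Lambda=\{0\}$. There are
$\tilde e_1,\tilde e_2\in\Lambda^\circ$ dual to $f_{x_0},g_{x_0}$. On a small
ball $B\subseteq\Omega$ about $x_0$, define $\widetilde R$ as we defined $R$,
using these vectors in place of $e_1,e_2$.

Suppose that $x,x+tu_i\in B\cap\Omega'$. Then $D_x\cap\Lambda=\{0\}$, so
$D_{x+tu_i}\subseteq D_x+D_{u_i}$ by~\eqref{eq:linear}. A member of
$D_x+D_{u_i}$ vanishing at $\tilde e_1,\tilde e_2$ lies in $D_{u_i}$. Hence
\[
 \widetilde R(x+tu_i)-\widetilde R(x)\in\Hom(\F^2,D_{u_i}).
\]
The distribution $\partial_{u_i}\widetilde R$ therefore takes values in
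$\Hom(\F^2,D_{u_i})$. Mixed derivatives commute, so
$\partial_{u_i}\partial_{u_j}\widetilde R=0$ for $i\ne j$. Thus
\[
 \partial_{u_1}^2\widetilde R
 =\partial_{u_1}\partial_{u_3}\widetilde R
 -\partial_{u_1}\partial_{u_2}\widetilde R=0,
\]
and $\widetilde R$ is affine on almost every real line in $B$ parallel to $u_1$.

Let $x\in B\cap\Omega''$. By~\eqref{eq:stationary} with $x_1=x_2=x$, there is
a nonzero stationary functional $a=\widetilde R(x)c$. We have
$\widetilde R=RG$, where the matrix function $G$ is differentiable at $x$.
Hence $(\widetilde R'(x)u_1)c$ belongs to $D_x$. It also vanishes at
$\tilde e_1,\tilde e_2$, so it is zero. For almost every $x\in B$, it follows
that $\widetilde R(x+tu_1)c=a$ whenever $x+tu_1\in B\cap\Omega'$. The
set~\eqref{eq:generic} with $v=u_1$ is therefore null. This contradiction
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general}\textup{(ii)}
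and~\ref{thm:smooth}]
Let $C\ge4$ be as in Lemma~\ref{lem:bilinear}. Suppose that $X$ has no edge
and is not rigid. If $\dim X\le14$, then $X$ is $C$-isomorphic to a Euclidean
space by John's theorem. Otherwise, Proposition~\ref{prop:main} and
Lemma~\ref{lem:bilinear} apply to every finite-dimensional $V\supseteq P$
with $\dim V\ge15$. Each such $V$ has a Euclidean norm satisfying
$\|x\|\le|x|_V\le C\|x\|$. Take the pointwise limit of these norms along an
ultrafilter refining the inclusion order. It is a norm on $X$ satisfying the
same inequalities and the parallelogram law.
\end{proof}

\section{The \texorpdfstring{$C^*$}{C*}-algebra case}\label{sec:cstar}

\begin{lemma}\label{lem:five}
Let $y_1,\dots,y_5\in X$ satisfy $\|\sum t_iy_i\|=\max|t_i|$ for all
$t\in\F^5$. If $L\perp x$ for a subspace $L$ of codimension two, then
$y_i\perp x$ for some $i$.
\end{lemma}
\begin{proof}
The space $W=\{t:\sum t_iy_i\in L\}$ has dimension at least three. We claim
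that some $t\in W$ has a unique coordinate of largest modulus. Choose a
minimal set $I$ of indices such that $\max_{i\in I}|t_i|=\max_i|t_i|$ on $W$.
Then $|I|\ge3$. For each $i\in I$, there is a nonempty open subset of $W$ on
which $|t_i|>|t_j|$ for all $j\in I\setminus\{i\}$. If the claim fails, this
open set is covered by the real algebraic sets $\{|t_k|=|t_i|\}$ with
$k\notin I$. So $|t_k|=|t_i|$ on all of $W$ for some $k\notin I$. By
minimality, different $i$ give different $k$. This requires six indices, and
the claim follows.

After relabeling and scaling, we obtain $y=y_1+y'\in L$ with
$\|y_1+sy'\|=1$ for real $s$ near $1$. Choose $f\in S_p(y)$ with $f(x)=0$.
The affine function $s\mapsto\re f(y_1+sy')$ has a local maximum at $s=1$, so
it is constant. Hence $f\in S_p(y_1)$, and $y_1\perp x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cstar}]
Let $X$ be one of the three spaces, and suppose that it is not rigid. In this
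proof $\|\cdot\|$ denotes the $C^*$-norm. The norm of $X$ is dominated by it,
and agrees with it on normal elements. Let $b_1,\dots,b_5$ be positive elements
of norm one with pairwise products zero. In Section~\ref{sec:codim}, choose $V$
to contain all $b_i$. Each equation $b_ixb_i=0$ defines a proper subspace of
$V$, so some $x\in\Omega'$ satisfies none of them. By
Proposition~\ref{prop:codim} and Lemma~\ref{lem:five}, we reach a contradiction
once we find positive norm-one elements $y_i\in b_i\mathcal Ab_i$ with
$y_i\not\perp x$.

Fix $b=b_i$. Choose a unimodular $\zeta$ and $\varepsilon>0$ such that
$h=\re(\zeta x)$ satisfies $e=(bhb-\varepsilon)_+\ne0$. For $z=be$ we have
\[
 z^*hz=e(bhb)e\ge\varepsilon e^2\ge\varepsilon z^*z.
\]
In particular, $z\ne0$. Put $y=zz^*/\|z\|^2\in b\mathcal Ab$, so that
$yhy\ge\varepsilon y^2$. A support functional $\varphi$ at $y$, complexified in
the self-adjoint case, has $C^*$-dual norm one and attains it at the positive
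contraction $y$. Thus $\varphi$ is a state, and $y$ fixes its GNS vector.
Consequently $\varphi(h)=\varphi(yhy)\ge\varepsilon$, and $\varphi(x)\ne0$.
By~\eqref{eq:james}, $y\not\perp x$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharpness}

\begin{example}\label{ex:hilbert}
Spaces isomorphic to Hilbert space must be excluded from
Theorem~\ref{thm:smooth}. Let $H$ be a Hilbert space with $\dim H\ge2$, with
norm $|\cdot|$ and inner product linear in the second variable. Let $\Pi$ be a
rank-one orthogonal projection, and put $s(x)=|\Pi x|^2/|x|^2$. For a strictly
increasing $C^\infty$ function $\kappa:[0,1]\to[0,\infty)$, define
\[
 p_\kappa(x)^2=|x|^2\exp\int_0^{s(x)}\frac{\kappa(t)}{1+t\kappa(t)}\,dt.
\]
If $\kappa$ is small in $C^1$, the Hessian of $p_\kappa^2$ is uniformly close
to that of $|\cdot|^2$. Then $p_\kappa$ is a uniformly convex norm, of class
$C^\infty$ away from zero, and as close to $|\cdot|$ as we wish.
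Differentiation shows that its support functional at $x$ is a positive
multiple of
\[
 y\longmapsto\langle x,y\rangle+\kappa(s(x))\langle\Pi x,y\rangle.
\]
Let $|x|=|y|=1$. As $\kappa$ is injective, $x\morth y$ for $p_\kappa$ if and
only if either $\langle x,y\rangle=\langle\Pi x,y\rangle=0$, or
\[
 s(x)=s(y)=s\quad\text{and}\quad
 \langle(I-\Pi)x,y\rangle=-(1+\kappa(s))\langle\Pi x,y\rangle.
\]
In the second case, taking moduli gives $1-s\ge(1+\kappa(s))s$, so $s\le1/2$.
Mutual orthogonality therefore depends only on $\kappa|_{[0,1/2]}$. Two
different functions that agree on this interval give nonproportional norms
with the same mutually orthogonal pairs.
\end{example}

\begin{example}\label{ex:edge}
The edge alternative in Theorem~\ref{thm:general} also occurs. Let
$X=\F\oplus_1E$, where $E$ is any nonzero normed space, and put
\[
 q(t,v)=\max\{|t|+\|v\|,\tfrac32|t|\}.
\]
Suppose that $x\morth y$. If $q(x)=p(x)$, then $q(x+\lambda y)\ge q(x)$
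because $q\ge p$. Otherwise $x=(t,v)$ with $|t|>2\|v\|$. In this case
$y\perp x$ forces the first coordinate of $y$ to vanish, by~\eqref{eq:james}.
Then $q(x+\lambda y)\ge\frac32|t|=q(x)$. Hence the identity from $X$ to $(X,q)$
satisfies~\eqref{eq:preservation}, and $X$ is not rigid. In particular,
$\ell_1$ is not rigid.

In contrast, $L_1[0,1]$ has no edge. By Lyapunov's convexity theorem, each
closed subspace of finite codimension contains a function $g$ with values
$\pm1$. For any $f$ in that subspace and all but countably many real
$\varepsilon$, the function $f+\varepsilon g$ is nonzero almost everywhere, and
hence is a smooth point. Theorems~\ref{thm:general} and~\ref{thm:cstar} now
show that $L_r[0,1]$ for $1\le r\le\infty$, $\ell_r$ for $1<r\le\infty$, and
$c_0$ are rigid, provided $r\ne2$. Hilbert spaces of dimension at least three
are rigid too: there $\perp$ is symmetric, so~\eqref{eq:compatible} rules out
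exceptional points.
\end{example}

\begin{example}\label{ex:plane}
Theorem~\ref{thm:general}(i) fails in dimension two. In real $\ell_4^2$, the
vector $(1,s)$ is orthogonal only to multiples of $(-s^3,1)$, and the reverse
relation holds exactly when $s^9=s$. So the only mutually orthogonal pairs of
lines are the two axes and the two diagonals. Every map
$(s,t)\mapsto(\alpha(s),\alpha(t))$ with $\alpha:\R\to\R$ additive therefore
satisfies~\eqref{eq:preservation}.
\end{example}

\begin{remark}
Additivity is essential. For $1<r<\infty$ and $1/r+1/r'=1$, the duality map is
a homeomorphism of $\ell_r$ onto $\ell_{r'}$ that reverses $\perp$. It
preserves $\morth$ in both directions, although the spaces are not isomorphic
when $r\ne2$. Also, real linearity cannot be improved to complex or conjugate
linearity, as the map $x\mapsto(x,\overline x)$ from $\ell_2$ to
$\ell_2\oplus_2\ell_2$ shows. We do not classify the nonrigid norms within the
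two alternatives of Theorem~\ref{thm:general}(ii), and we do not know whether
the distortion bound in part~(i) has a complex analogue.
\end{remark}

\end{document}
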